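\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Optimal Ratio for Non-Submodular Maximization on the Integer Lattice, with Nearly Linear Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuhnle, Smith, Crawford and Thai showed how to maximize a monotonic function on $\N^n$ under a budget $k$ with ratio $1-e^{-\gamma_d\gamma_s}-\eps$ and $O_\eps(n\log^2k)$ queries, where $\gamma_d$ is the diminishing-return ratio and $\gamma_s$ is the submodularity ratio. We remove $\gamma_d$ and determine the best ratio attainable with polynomially many queries. It is $(1-\alpha)\gamma_s+\alpha(1-e^{-\gamma_s})$, where $\alpha$ is the generalized curvature. A randomized algorithm comes within $\eps$ of it with $O_\eps(n\log n)$ queries, however large $k$ is, and a deterministic one does so with $O_\eps(n^3\log n+n\log k)$ queries. We also prove that nearly linear query complexity requires randomization: without it, the ratio is $O(\gamma_d)$ even when $\gamma_s$ is close to $1$.
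\end{abstract}

\section{Introduction}
Many allocation problems ask how much of each resource to use, and not only which resources to use. Advertising budgets, sensor power levels and customer discounts are examples. The objective is then a function on the integer lattice, and it fails to be submodular when resources complement one another.

Let $S$ be a set of size $n$, let $k\in\N$ be a budget and let $b\in\N^S$ be a box. Let $f$ be a monotonic function on $\{x\in\N^S:x\le b\}$ with $f(0)=0$, given by a value oracle. Writing $|x|=\sum_sx_s$, we study the problem
\begin{equation}\tag{MCC}\label{mcc}
\OPT=\max\{f(x):x\le b,\ |x|\le k\}.
\end{equation}
An instance has size $O(n\log k)$, so an efficient algorithm should make a number of queries polynomial in $n$ and $\log k$.

Guarantees are stated in terms of the diminishing-return (DR) ratio $\gamma_d$, the submodularity ratio $\gamma_s\ge\gamma_d$ and the generalized curvature $\alpha_f$, all recalled in Section~\ref{sec:lattice}. StandardGreedy, which adds one best unit at a time, has ratio $(1-e^{-\alpha_f\gamma_s})/\alpha_f\ge 1-e^{-\gamma_s}$ \cite{DK,Bian}, but it may make $nk$ queries. Kuhnle et al.~\cite{KSCT} gave the first efficient algorithms. Their ThresholdGreedy has ratio $1-e^{-\gamma_d\gamma_s}-\eps$ with $O_\eps(n\log^2k)$ queries, and their FastGreedy replaces $\gamma_d$ by a quantity that depends on the run. The factor $\gamma_d$ is costly: it is zero as soon as one marginal gain rises from zero to a positive value. Put
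\[
\rho(\gamma,\alpha)=(1-\alpha)\gamma+\alpha(1-e^{-\gamma}).
\]
This paper proves the following.
\begin{itemize}
\item A randomized algorithm, ChainAscent, has expected ratio $\rho(\gamma_s,\alpha_f)-\eps$ and makes $O_\eps(n\log(2\min\{n,k\}))$ queries (Theorem~\ref{thm:rand}). It assumes nothing about $\gamma_d$ and need not know $\gamma_s$ or $\alpha_f$. For fixed $\eps$, this improves both the ratio and the query complexity of ThresholdGreedy. It also improves the ratio of StandardGreedy, since by convexity
\[
\rho(\gamma,\alpha)=\int_0^\gamma(1-\alpha+\alpha e^{-t})\,dt\ \ge\ \int_0^\gamma e^{-\alpha t}dt=\frac{1-e^{-\alpha\gamma}}{\alpha},
\]
strictly if $\gamma>0$ and $0<\alpha<1$.
\item A deterministic algorithm, WalkAscent, has the same ratio and makes $O_\eps(n^3\log n+n\log k)$ queries (Theorem~\ref{thm:det}).
\item The ratio $\rho$ is optimal for all values of its two parameters (Theorem~\ref{thm:hard}). The query complexity of ChainAscent is optimal up to logarithmic factors, by known bounds for submodular functions \cite{LFKK,PR}.
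\item No deterministic algorithm can match ChainAscent. For every fixed $\gamma<1$, a deterministic algorithm needs $\Omega(nk/\log^2n)$ queries to guarantee any constant ratio on set functions with $\gamma_s\ge\gamma$, whenever $\log n\ll k\ll n$ (Theorem~\ref{thm:detlb}).
\end{itemize}
We count oracle queries only. For the ratio $1-e^{-\gamma_s}-\eps$, all our bounds are polynomial in $1/\eps$. For the full ratio $\rho-\eps$, they are exponential in a power of $1/\eps$ when the budget is small; see Remark~\ref{rem:eps}.

\section{Related Work}
\paragraph{Lattice Optimization.}
Soma and Yoshida~\cite{SY} obtained ratio $1-1/e-\eps$ for submodular lattice functions by adapting the threshold method of Badanidiyuru and Vondr\'ak~\cite{BV}. Kuhnle et al.~\cite{KSCT} extended this approach to non-submodular functions. They need $\gamma_d$ because a coordinate rejected at one point may become valuable at a later one. Qian et al.~\cite{Qian} also studied non-submodular lattice functions, with running times polynomial in $k$ rather than $\log k$. We know of no earlier algorithm for \eqref{mcc} with polynomial query complexity and a positive ratio depending on $\gamma_s$ alone.

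\paragraph{Non-Submodular Set Functions.}
The submodularity ratio is due to Das and Kempe~\cite{DK}. Harshaw et al.~\cite{HFWK} proved that $1-e^{-\gamma}$ is optimal without a curvature bound. Stochastic greedy attains this ratio up to $\eps$ with a number of queries linear in the ground set \cite{Khanna}, but a lattice instance expands into as many as $nk$ elements. For submodular functions of curvature $c$, Sviridenko, Vondr\'ak and Ward~\cite{SVW} obtained the optimal ratio $1-c/e=\rho(1,c)$. We use their idea of splitting off a linear part.

The closest result on curvature is that of Pedramfar and Aggarwal~\cite{PA26}. They treat differentiable functions on convex sets, and set functions under matroid constraints. For DR ratio $\gamma$ and \emph{total} curvature $c$, they prove that the optimal ratio is
\[
\max_{0\le t\le1}\{1-c+c(1-e^{-\tau t})-(1-c)(1-\tau)t\},\qquad\tau=\max\{\gamma,1-c\}.
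\]
The term $t=1$ is $\rho(\tau,c)$, so the expression $\rho$ already occurs in their work. When this term is the maximum and $\tau=\gamma$, their lower bound has the same constant as Theorem~\ref{thm:hard}. Their hypotheses on set functions are stronger than ours in both parameters. They use $\gamma_d$ in place of $\gamma_s$, and total curvature compares marginal gains at arbitrary pairs of sets, not only nested pairs.

Submodular set functions admit a deterministic $(1-1/e-\eps)$-approximation with $O_\eps(n)$ queries \cite{LFKK}, so Theorem~\ref{thm:detlb} exhibits a discontinuity at $\gamma_s=1$. Feldman and Ward~\cite{FW26} found a different one, for the greedy algorithm under a matroid constraint.

\paragraph{Online Learning and Non-Oblivious Search.}
Our outer loop feeds exponentially weighted gradients to an online learner. This is the boosting method of Zhang et al.~\cite{Zhang} and of Pedramfar and Aggarwal~\cite{PA24,PA26}, which descends from non-oblivious local search \cite{FW14}. The learner is mirror ascent with the square-root regularizer from minimax bandit algorithms \cite{AB,ABL}. Lemma~\ref{lem:walk} adapts the multiplicative updates of Azar and Gamzu~\cite{AG}, and Lemma~\ref{lem:branch} builds on distorted greedy \cite{HFWK}. The main new algorithmic ingredients are two ways of extracting a usable gradient from a lattice function whose marginal gains may jump from point to point.

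\section{Non-Submodularity on the Lattice}\label{sec:lattice}
\paragraph{Notation.}
Let $e_s$ be the unit vector of $s\in S$, and let $\delta_s(x)=f(x+e_s)-f(x)$. The operations $\vee$, $\wedge$ and $(\cdot)_+$ act coordinatewise, and $x(C)=\sum_{s\in C}x_s$. We may assume $n\ge2$, $1\le b_s\le k$ and $|b|>k$. Fix an optimal solution $o$ with $|o|=k$.

\begin{definition}[\cite{KSCT}]
The \emph{DR ratio} $\gamma_d$ and the \emph{submodularity ratio} $\gamma_s$ are the largest numbers in $[0,1]$, and the \emph{generalized curvature} $\alpha_f$ is the smallest, such that
\[
\gamma_d\,\delta_s(w)\le\delta_s(v),\qquad
\gamma_s\,(f(w)-f(v))\le\sum_{t\in S}(w_t-v_t)\delta_t(v),\qquad
\delta_s(w)\ge(1-\alpha_f)\delta_s(v)
\]
for all $v\le w\le b$ and, in the first and third conditions, all $s$ with $w_s<b_s$.
\end{definition}

Call a pair $(\gamma,\alpha)$ \emph{valid} if $0<\gamma\le\gamma_s$ and $\alpha_f\le\alpha\le1$. For a valid pair, write $\rho=\rho(\gamma,\alpha)$ and
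\[
\ell_s=(1-\alpha)f(e_s),\qquad \ell(x)=\ip{\ell}{x},\qquad g=f-\ell,\qquad\Lambda=\gamma\,\OPT-\ell(o).
\]
By the definition of curvature, $g$ is monotonic. Hence $g$ and $\ell$ both lie between $0$ and $f$. We extend $g$ to $\N^S$ by $g(x)=g(x\wedge b)$, and let $\nabla g(x)\ge0$ be the vector with entries $\nabla_sg(x)=g(x+e_s)-g(x)$. The algorithms use the submodularity ratio only through the next proposition.

\begin{proposition}\label{prop:key}
Let $(\gamma,\alpha)$ be valid.
\begin{enumerate}
\item[(a)] For every $x\in\N^S$, we have $\ip{(o-x)_+}{\nabla g(x)}\ge\Lambda-\gamma g(x)$.
\item[(b)] For $0\le c\le\gamma$, we have $\frac c\gamma\Lambda+\ell(o)\ge(\alpha c+(1-\alpha)\gamma)\OPT$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Neither side changes if $x$ is replaced by $x\wedge b$, so assume $x\le b$. With $z=(o-x)_+$,
\begin{align*}
\ip{z}{\nabla g(x)}&\ge\gamma(f(o\vee x)-f(x))-\ell(z)=\gamma(g(o\vee x)-g(x))-(1-\gamma)\ell(z)\\
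&\ge\gamma(g(o)-g(x))-(1-\gamma)\ell(o)=\Lambda-\gamma g(x).
\end{align*}
(b) The left side is $c\,\OPT+(1-c/\gamma)\ell(o)$. The submodularity ratio at $v=0$ gives $\ell(o)\ge(1-\alpha)\gamma\,\OPT$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $h>0$ and let $R$ be a positive integer with $hR\le1$. Put $w_r=(1+\gamma h)^{r-1-R}$. For any numbers $g_0,\dots,g_R\ge0$,
\[
\sum_{r=1}^Rw_r\big[h(\Lambda-\gamma g_r)-(g_r-g_{r-1})\big]+\ell(o)\ \ge\ \big(\rho-h-(1-hR)\big)\OPT-g_R .
\]
\end{lemma}
\begin{proof}
Since $w_{r+1}=(1+\gamma h)w_r$ and $w_{R+1}=1$, the left side telescopes to $\frac c\gamma\Lambda+\ell(o)-g_R+w_1g_0$, where $c=\gamma h\sum_rw_r=1-(1+\gamma h)^{-R}\le\gamma$. Also $R\ln(1+\gamma h)\ge\gamma hR(1-h)\ge\gamma-h-(1-hR)$, so $c\ge1-e^{-\gamma}-h-(1-hR)$. Apply Proposition~\ref{prop:key}(b).
\end{proof}

\section{Algorithms}\label{sec:algs}
Throughout, $1/\eps$ is an integer that is at least $10$, and $O(\eps)$ hides an absolute constant.

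We describe each algorithm for a given valid pair. The full algorithm tries all $O(\eps^{-2})$ pairs of multiples of $\eps$ in $(0,1]\times[0,1]$ and returns the best feasible output. A run with an invalid pair is abandoned if it meets an undefined step or exceeds the query bound. The function $\rho$ is $1$-Lipschitz in each argument, so some valid pair loses at most $2\eps$. The only exception is $\gamma_s<\eps$, where $\rho<\eps$ and there is nothing to prove.

\subsection{The Ascent Framework}
\paragraph{Description.}
Both algorithms learn a fractional allocation in the polytope
\[
Y=\big\{y\in\R^S:\ \min\{b_s,\eps k/n\}\le y_s\le b_s\text{ for all }s,\ \ |y|\le(1-\eps)k\big\}.
\]
Every $y\in Y$ is a convex combination of feasible integer vectors, so $\ell(y)\le\OPT$.

\paragraph{Probe.}
A \emph{probe} is a procedure, possibly randomized, that takes $y\in Y$ and returns a feasible $x\in\N^S$ and a vector $G\in\R^S_{\ge0}$ such that
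\begin{align}
\ip yG&\le\OPT\quad\text{always},\tag{P1}\label{P1}\\
\E\ip{o-y}{G+\ell}&\ge(\rho-6\eps)\OPT-\E f(x).\tag{P2}\label{P2}
\end{align}
Thus either $x$ is good, or $G+\ell$ points from $y$ towards $o$. Individual entries of $G$ may be very large, so we need a learner whose regret depends only on the inner product in \eqref{P1}. The next lemma is proved in Appendix~\ref{app:algs}.

\begin{lemma}\label{lem:learner}
Let $T=\lceil n/\eps^3\rceil$. There is a deterministic rule that chooses $y^t\in Y$ from $H^1,\dots,H^{t-1}$ such that, for all $H^1,\dots,H^T\in\R^S_{\ge0}$ and all $q\in Y$,
\[
\frac1T\sum_{t=1}^T\ip{q-y^t}{H^t}\le4\eps\max_t\ip{y^t}{H^t}.
\]
\end{lemma}

\begin{algorithm}[h]
\caption{Ascent}\label{alg:ascent}
\begin{algorithmic}[1]
\FOR{$t=1$ to $T$}
\STATE choose $y^t$ by the rule of Lemma~\ref{lem:learner}
\STATE $(x^t,G^t)\gets\text{Probe}(y^t)$, \quad $H^t\gets G^t+\ell$
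\ENDFOR
\STATE \textbf{return} the $x^t$ with the largest $f(x^t)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:ascent}
With any probe, the output of Algorithm~\ref{alg:ascent} has expected value at least $(\rho-O(\eps))\OPT$.
\end{lemma}
\begin{proof}
By \eqref{P1}, $\ip{y^t}{H^t}\le2\,\OPT$. The vector $q$ with $q_s=\max\{(1-2\eps)o_s,\min\{b_s,\eps k/n\}\}$ lies in $Y$. Since $q\ge(1-2\eps)o$, Lemma~\ref{lem:learner} gives, on every run,
\[
\frac{1-2\eps}T\sum_t\ip{o-y^t}{H^t}\le\frac1T\sum_t\big(\ip{q-y^t}{H^t}+2\eps\ip{y^t}{H^t}\big)\le12\eps\,\OPT .
\]
Take expectations, and apply \eqref{P2} to iteration $t$ conditionally on the earlier iterations. This yields $\frac1T\sum_t\E f(x^t)\ge(\rho-O(\eps))\OPT$.
\end{proof}

Very small budgets are handled by a separate procedure, given in Appendix~\ref{app:algs}.

\begin{lemma}\label{lem:branch}
A deterministic procedure, Branch, finds a feasible $x$ with $f(x)\ge\rho\,\OPT$ using $O(nk\cdot k!)$ queries.
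\end{lemma}

\subsection{The ChainAscent Algorithm}
\paragraph{Description.}
ChainAscent runs Branch if $k<\eps^{-3}$, and otherwise runs Ascent with the following probe. The probe draws a random increasing chain from $0$ to a rounding of $y$. It then finds by binary search the coordinate that carries $g$ across a random level. Coordinates move in bursts, which makes the length of the search independent of $k$. A random shift compensates for the bursts.

Let $R=\lceil n/\eps^2\rceil$ and $h=(1-\eps)/R$, take $w_r$ from Lemma~\ref{lem:weights}, and fix an order on $S$.
\begin{enumerate}
\item Give each of the $b_s$ copies of $s$ an independent label, uniform on $[0,b_s/y_s]$. For a vector of \emph{clocks} $\theta\in[0,1]^S$, let $X_s(\theta)$ count the copies of $s$ with label at most $\theta_s$. Independently, draw $U$ uniformly from $[0,\eps]^S$.
\item Start with $\theta=0$. In round $0$, raise the clocks continuously, one after another, to $U$. In each round $r=1,\dots,R$, raise them continuously, one after another, by $h$. The raising of clock $s$ in round $r$ is \emph{segment} $(r,s)$. Almost surely $X(\theta)$ moves in unit steps. The \emph{chain} follows $X(\theta)$, except that it stops for good on reaching size $k$. Let $x$ be its final position.
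\item If $g(x)=0$, return $(x,0)$. Otherwise draw $\tau$ uniformly from $[0,g(x))$. Find the segment $(r,s)$ during which the value of $g$ on the chain first exceeds $\tau$.
\item Return $x$, together with $G=w_r\,g(x)\,e_s/y_s$ if $r\ge1$ and $G=0$ if $r=0$.
\end{enumerate}

\paragraph{Performance ratio.}
\begin{theorem}\label{thm:rand}
On every instance of \eqref{mcc}, ChainAscent returns a feasible $x$ with
\[
\E f(x)\ge\big((1-\alpha_f)\gamma_s+\alpha_f(1-e^{-\gamma_s})-O(\eps)\big)\OPT .
\]
It makes $O(\eps^{-5}n\log\min\{k,n/\eps\})$ queries if $k\ge\eps^{-3}$, and $O_\eps(n)$ queries otherwise.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:ascent} and~\ref{lem:branch}, the ratio follows once we verify \eqref{P1} and \eqref{P2} for $k\ge\eps^{-3}$. Property \eqref{P1} holds because $\ip yG\le g(x)$ and $x$ is feasible.

Let $x^r$ be the position of the chain after round $r$, and let $g_r=\E g(x^r)$. Let $a_{r,s}$ be the increase of $g$ along the chain during segment $(r,s)$. Given the chain, this segment is selected with probability $a_{r,s}/g(x)$. Therefore
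\begin{equation}\label{eq:unbiased}
\E G_s=\frac1{y_s}\sum_{r=1}^Rw_r\,\E a_{r,s},\qquad \E\ip yG=\sum_{r=1}^Rw_r(g_r-g_{r-1}).
\end{equation}
The size $|X(\one)|$ is a sum of independent indicators with mean $|y|\le(1-\eps)k$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\Pr[\,|X(\one)|\ge k\,]\le1/(\eps^2k)\le\eps .
\end{equation}

\begin{claim}\label{cl:round}
For each $r\ge1$, we have $\sum_s\frac{o_s}{y_s}\E a_{r,s}\ge h(\Lambda-\gamma g_r-2\eps\,\OPT)$.
\end{claim}
\begin{proof}
For $v\le b$, put $\psi_s(v)=(1-v_s/b_s)\nabla_sg(v)\,\mathbb I[|v|<k]\ge0$. Let $\Psi_s(\theta)=\E\psi_s(X(\theta))$, the expectation being over the labels. While clock $s$ runs, each of the $b_s-X_s$ remaining copies of $s$ arrives at rate $1/(b_s/y_s-\theta_s)\ge y_s/b_s$. An arrival when $X=v$ raises $g$ on the chain by $\nabla_sg(v)\mathbb I[|v|<k]$. Hence
\[
\E a_{r,s}\ge y_s\int_0^h\E\,\Psi_s\big(U+(r-1)h\one+\xi(t)\big)\,dt,\qquad\xi(t)=te_s+h\sum_{j<s}e_j .
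\]
The argument of $\Psi_s$ is uniform on a cube of side $\eps$. Since $0\le\xi(t)\le h\one$, this cube contains $[0,\eps-h]^S+rh\one$, whatever $s$ and $t$ are. As $\Psi_s\ge0$, it follows that
\[
\E a_{r,s}\ge y_sh\,\E\big[\psi_s(X(U+rh\one))\,\mathbb I[U\le(\eps-h)\one]\big].
\]
All coordinates are now evaluated at one common point, which is what Proposition~\ref{prop:key}(a) requires.

Let $\mathcal E$ be the event that $U\le(\eps-h)\one$ and $|X(\one)|<k$. By \eqref{eq:cheb}, it fails with probability at most $nh/\eps+\eps\le2\eps$. On $\mathcal E$ we have $X(U+rh\one)=x^r$ and $|x^r|<k$. Moreover $o_s(1-v_s/b_s)\ge(o_s-v_s)_+$, because $o_s,v_s\le b_s$. So
\[
\sum_s\frac{o_s}{y_s}\E a_{r,s}\ge h\,\E\big[\mathbb I_{\mathcal E}\ip{(o-x^r)_+}{\nabla g(x^r)}\big]\ge h\,\E\big[\mathbb I_{\mathcal E}(\Lambda-\gamma g(x^r))\big].
\]
The claim follows since $\Lambda\le\OPT$ and $g\ge0$.
\end{proof}

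Combine \eqref{eq:unbiased}, Claim~\ref{cl:round} and Lemma~\ref{lem:weights}, using $h\le\eps$, $hR=1-\eps$ and $h\sum_rw_r\le1$. We obtain
\[
\E\ip{o-y}{G+\ell}\ge(\rho-4\eps)\OPT-\E g(x)-\ell(y).
\]
A copy is counted in $x$ if its label is at most $1-\eps$ and fewer than $k$ other copies have label at most $1$. These two events are independent, so \eqref{eq:cheb} gives $\E x\ge(1-\eps)^2y$. Thus $\ell(y)\le\E\ell(x)+2\eps\,\OPT$, and \eqref{P2} follows.

\paragraph{Query complexity.}
The chain is generated without queries. It has at most $1+\min\{k,n(R+1)\}$ distinct positions at endpoints of segments, and $g$ is nondecreasing along them. Binary search therefore performs step 3 with $O(\log\min\{k,n/\eps\})$ queries. There are $T=O(n/\eps^3)$ probes for each of the $O(\eps^{-2})$ pairs.
\end{proof}

\subsection{The WalkAscent Algorithm}
\paragraph{Description.}
The deterministic probe first finds a small box, on the line through $y$, across which $g$ grows slowly. It then walks inside the box to a point where a weighted sum of all the marginal gains is small. We state the walk for groups of coordinates, since this form is also needed for intermediate budgets. Let $B_m=\lceil\eps^{-2}\ln m\rceil$, and read an empty maximum as $0$.

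\begin{lemma}\label{lem:walk}
Let $C_1,\dots,C_m$ partition $S$, where $m\ge2$ and groups may be empty. Let $d_1,\dots,d_m\ge B_m$ be integers and let $v\in\N^S$. With $O(n\sum_jd_j)$ queries, one can find deterministically $u$ and $v'$ such that $v\le u\le v'$, $(v'-v)(C_j)\le d_j$ for all $j$, and
\[
(1-2\eps)\mu(u)\le g(v')-g(v),\qquad\text{where }\mu(u)=\sum_jd_j\max_{s\in C_j}\nabla_sg(u).
\]
\end{lemma}
\begin{proof}
Write $B=B_m$, and walk upwards from $v$ in unit steps. At position $z$, give group $j$ the price $\pi_j=(1+\eps)^{B(z-v)(C_j)/d_j}$, and let $W=\sum_j\pi_j$. Choose $j$ and $s\in C_j$ maximizing $d_j\nabla_sg(z)/\pi_j$, and move to $z+e_s$. Stop, at $v'$, as soon as some group $j$ has received $d_j$ steps. Let $u$ minimize $\mu$ over the positions from which a step was made.

At each step, the choice of $s$ gives $\mu(u)\le\mu(z)\le Wd_j\nabla_sg(z)/\pi_j$. Since $B/d_j\le1$, the new total price $W'$ satisfies $W'-W\le\pi_j\eps B/d_j$. Hence
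\[
\mu(u)\ln(W'/W)\le\mu(u)(W'-W)/W\le\eps B\,\nabla_sg(z).
\]
The total price starts at $m$ and ends at $(1+\eps)^B$ or more. Summing over the steps gives
\[
\mu(u)\,\big(B\ln(1+\eps)-\ln m\big)\le\eps B\,(g(v')-g(v)).
\]
Finally, $B\ln(1+\eps)-\ln m\ge\eps B(1-2\eps)$.
\end{proof}

The next lemma is proved in Appendix~\ref{app:algs}.

\begin{lemma}\label{lem:medium}
There is a number $k_1$, depending only on $\eps$, such that for $k\ge k_1$ a deterministic procedure finds a feasible $x$ with $f(x)\ge(\rho-O(\eps))\OPT$ using $O_\eps(nk)$ queries.
\end{lemma}

Let $k_0=\eps^{-2}n(B_n+1)$. If $k<k_0$, WalkAscent uses Branch when $k<k_1$ and Lemma~\ref{lem:medium} otherwise. If $k\ge k_0$, it runs Ascent with the following probe. Let $R=1/\eps$, $h=(1-2\eps)\eps$ and $J=\lfloor k/k_0\rfloor$, and take $w_r$ from Lemma~\ref{lem:weights}.
\begin{enumerate}
\item Put $d_s=\lceil\eps y_s/J\rceil+B_n$. For $r=0,\dots,R$, put $x^r=rJd$ and $g_r=g(x^r)$.
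\item For each $r\ge1$, find $v=x^{r-1}+id$ with $0\le i<J$ and $g(v+d)-g(v)\le(g_r-g_{r-1})/J$. To do so, bisect the range of $i$ repeatedly, keeping the part with the smaller average increase.
\item For each $r\ge1$, apply Lemma~\ref{lem:walk} to this $v$, with singleton groups and capacities $d$. Let $u^r$ be the resulting point $u$.
\item Return $x=x^R\wedge b$ and $G=h\sum_rw_r\nabla g(u^r)$.
\end{enumerate}

\paragraph{Performance ratio.}
\begin{theorem}\label{thm:det}
WalkAscent is deterministic. On every instance of \eqref{mcc}, it returns a feasible $x$ with $f(x)\ge(\rho(\gamma_s,\alpha_f)-O(\eps))\OPT$, using $O_\eps(n^3\log n+n\log k)$ queries.
\end{theorem}
\begin{proof}
For $k<k_0$, apply Lemmas~\ref{lem:branch} and~\ref{lem:medium}. Now let $k\ge k_0$. We have $|x^R|\le|y|+RJn(B_n+1)\le|y|+\eps k\le k$, so $x$ is feasible. Also $x\ge y$.

Since $Jd\ge\eps y$ and $u^r\le x^r$, Lemma~\ref{lem:walk} and Proposition~\ref{prop:key}(a) give
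\[
h\ip y{\nabla g(u^r)}\le g_r-g_{r-1},\qquad h\ip o{\nabla g(u^r)}\ge h(\Lambda-\gamma g_r).
\]
The first inequality implies $\ip yG\le g_R\le\OPT$, which is \eqref{P1}. By Lemma~\ref{lem:weights}, the two together imply
\[
\ip{o-y}{G+\ell}\ge(\rho-3\eps)\OPT-g_R-\ell(y)\ge(\rho-3\eps)\OPT-f(x),
\]
which gives \eqref{P2}. The ratio now follows from Lemma~\ref{lem:ascent}.

\paragraph{Query complexity.}
We have $|d|\le\eps k/J\le2\eps k_0=O(\eps^{-3}n\log n)$, and a probe makes $O(R(\log k+n|d|))$ queries. Over all iterations and pairs, the total is $O(\eps^{-9}n^3\log n+\eps^{-6}n\log k)$.
\end{proof}

\begin{remark}\label{rem:eps}
Only Lemmas~\ref{lem:branch} and~\ref{lem:medium} have a cost that is not polynomial in $1/\eps$. If StandardGreedy is used in their place, both algorithms have query complexity polynomial in $1/\eps$ for every $k$. Their ratio is then at least that of StandardGreedy minus $O(\eps)$, and in particular at least $1-e^{-\gamma_s}-O(\eps)$.
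\end{remark}

\section{Lower Bounds}\label{sec:lower}
Both bounds hold already for set functions, that is, for $b=\one$. Both allow infeasible queries and unlimited computation.

\subsection{Optimality of the Ratio}
\begin{theorem}\label{thm:hard}
Fix $\gamma\in(0,1]$, $\alpha\in[0,1]$ and $\eta>0$. Suppose an algorithm has expected ratio at least $\rho(\gamma,\alpha)+\eta$ on all monotonic set functions with $\gamma_d\ge\gamma$ (hence $\gamma_s\ge\gamma$) and $\alpha_f\le\alpha$. Then it makes $2^{\Omega(n)}$ queries in the worst case.
\end{theorem}
The proof, in Appendix~\ref{app:hard}, uses the hidden-set method of \cite{SVW,HFWK}.

\subsection{Necessity of Randomization}
\begin{theorem}\label{thm:detlb}
For every $\gamma\in[1/2,1)$ and $a\in(0,1/20)$, there is a constant $K$ with the following property. Let $K\ln n\le k\le n/K$. For every deterministic algorithm, there is a monotonic set function on $n$ elements, with $\gamma_s\ge\gamma$ and $\gamma_d\ge a/4$, on which the algorithm either makes more than $nk/(K\ln^2n)$ queries or returns a set of value at most $20a\,\OPT$.
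\end{theorem}
In this range, StandardGreedy is therefore within a factor $O(\log^2n)$ of the best deterministic query complexity. The theorem also applies to ThresholdGreedy and FastGreedy, with $k=\lfloor n/K\rfloor$ and $n$ large. Their true ratios can be arbitrarily small, and at most $80\gamma_d$, while $\gamma_s$ is arbitrarily close to $1$.

\begin{proof}
The adversary builds a soft minimum of nearly linear functions, each of which is low near one cluster of queries. Put
\[
\tau=\frac2{1-\gamma},\quad\beta=\frac{(1-\gamma)a}8,\quad H=4\tau\ln n,\quad D=\frac H\beta,\quad m=\Big\lfloor\frac n{4D}\Big\rfloor,\quad M=\Big\lfloor\frac{ak}H\Big\rfloor .
\]
We take $K$ large in terms of $\gamma$ and $a$, which also makes $n$ large. For a finite family $\mathcal P$ of set functions, let $\operatorname{smin}\mathcal P=-\tau\ln\sum_{p\in\mathcal P}e^{-p/\tau}$.

Stop the algorithm if it tries to exceed the query bound. We may assume that it first queries $\emptyset$, that it queries its output, and that it never repeats a query. It then makes at most $nk/(K\ln^2n)+2\le mM\le n^2$ queries. Divide them into \emph{epochs} $i=0,1,\dots$ of $m$ consecutive queries, the last possibly shorter. Every epoch has $i<M$.

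\paragraph{The adversary.}
Call a query $X$ \emph{small} if $|X|\le2k/a$. Join two small queries of the same epoch if their Hamming distance is at most $D$, and call the connected components \emph{clusters}. By connectivity, the union $B_C$ of the sets in a cluster $C$ has size at most $2k/a+mD\le n/2$. For a cluster $C$ of epoch $i$, define
\[
p_0(X)=k+a|X|,\qquad q_i(X)=iH+2a|X|,\qquad p_C(X)=q_i(X)+|X\setminus B_C|+\beta\operatorname{dist}(X,C),
\]
where $\operatorname{dist}(X,C)$ is the Hamming distance to the nearest member of $C$. For a query $X$ of epoch $i$, let
\[
A(X)=\operatorname{smin}\big(\{p_0,q_i\}\cup\{p_C:C\text{ belongs to an earlier epoch}\}\big)(X).
\]
The adversary answers $A(X)-A(\emptyset)$, which does not depend on future queries. When the run ends, let $F$ be the soft minimum of $p_0$ and all the $p_C$. Let $\tilde F$ equal $A$ on queried sets and $F$ elsewhere, and put $f=\tilde F-A(\emptyset)$. Then $f(\emptyset)=0$, and $f$ agrees with every answer.

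\paragraph{The correction is small.}
Let $X$ be a query of epoch $i$. Suppose first that $X$ is small. Its own cluster $C$ has $p_C(X)=q_i(X)$. Every other cluster $C'$ of epoch $i$ or later has $p_{C'}(X)\ge q_i(X)+H$, because $\beta D=H$. If $X$ is not small, then $q_i(X)$ and all the $p_C(X)$ are at least $p_0(X)+k\ge p_0(X)+H$.

There are at most $n^2$ clusters, and $e^{-H/\tau}=n^{-4}$. In both cases, therefore, $|e^{-F(X)/\tau}-e^{-A(X)/\tau}|\le n^{-2}e^{-A(X)/\tau}$. Hence $|\tilde F-F|\le2\tau n^{-2}\le\beta/2$ everywhere.

\paragraph{The parameters of $f$.}
Let $\omega^{p_0}_s=a$ and $\omega^{p_C}_s=2a+\mathbb I[s\notin B_C]$. For each function $p$ in the family defining $F$, every marginal gain of $s$ lies in $[0,2]$ and within $\beta$ of $\omega^p_s$. Fix $X$, and choose $p$ at random with probability proportional to $e^{-p(X)/\tau}$. Let $\omega_s=\E\,\omega^p_s\ge a$. For $X'\supsetneq X$, Jensen's inequality gives
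\[
F(X')-F(X)=-\tau\ln\E\,e^{-(p(X')-p(X))/\tau}\le\sum_{s\in X'\setminus X}(\omega_s+\beta).
\]
For $s\notin X$, let $\Delta=p(X\cup\{s\})-p(X)\in[0,2]$. Using $-\ln t\ge1-t$ and $1-e^{-t}\ge t-t^2/2$, we get
\[
F(X\cup\{s\})-F(X)\ge\tau\,\E[1-e^{-\Delta/\tau}]\ge(1-1/\tau)(\omega_s-\beta).
\]
Passing from $F$ to $f$ changes any difference of two values by at most $\beta$. Since $4\beta\le(1-\gamma)\omega_s/2$, we obtain
\[
f(X')-f(X)\le\sum_{s\in X'\setminus X}(\omega_s+2\beta),\qquad\delta_s(X)\ge(1-1/\tau)\omega_s-2\beta\ge\gamma(\omega_s+2\beta).
\]
Thus $\gamma_s\ge\gamma$. All marginal gains of $f$ lie in $[a/2,2]$, so $f$ is monotonic and $\gamma_d\ge a/4$.

\paragraph{The gap.}
We have $-\tau\ln2\le A(\emptyset)\le0$. If the algorithm returned a feasible set $X$, queried in epoch $i$, then
\[
f(X)\le q_i(X)+\tau\ln2\le3ak+\tau\ln2\le4ak .
\]
Let $O$ be a uniformly random set of size $k$. By Hoeffding's inequality, $\Pr[\,|O\setminus B_C|<k/4\,]\le e^{-k/8}$ for each cluster. Since $n^2e^{-k/8}<1$, some $O$ has $p_C(O)\ge k/4$ for every $C$. For this set,
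\[
f(O)\ge k/4-\tau\ln(n^2+1)-\beta/2\ge k/5.
\]
Hence $f(X)\le20a\,\OPT$.
\end{proof}

\section{Conclusions}
With polynomially many queries, the best ratio for \eqref{mcc} is $(1-\alpha_f)\gamma_s+\alpha_f(1-e^{-\gamma_s})$, for deterministic and randomized algorithms alike. Randomized algorithms approach it with nearly linear query complexity. Deterministic algorithms of that complexity must pay for a small DR ratio.

Three quantitative questions remain open. We do not know whether the logarithm in Theorem~\ref{thm:rand} is necessary. The deterministic query complexity lies between $n^2$ and $n^3$, up to logarithmic factors. Finally, we have not obtained the full curvature guarantee with polynomial dependence on $1/\eps$ for all budgets.

\appendix
\section{Proofs for Section~\ref{sec:algs}}\label{app:algs}

\begin{proof}[Proof of Lemma~\ref{lem:learner}]
Coordinates with $b_s\le\eps k/n$ are constant on $Y$. Deleting them leaves the left side unchanged and does not increase the right side. After dividing by $k$, we may therefore assume that every $y\in Y$ has $|y|\le1$ and $y_s^{-1/2}\le\sigma:=\sqrt{n/\eps}$. The Bregman divergence of $-2\sum_s\sqrt{y_s}$ is
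\[
D(q,y)=\sum_s(\sqrt{q_s}-\sqrt{y_s})^2/\sqrt{y_s},
\]
and it is at most $2\sigma$ on $Y\times Y$. Let $V_t=\max_{i\le t}\ip{y^i}{H^i}$ and $\eta_t=1/(V_t\sqrt T)$. Start anywhere in $Y$, and let $y^{t+1}$ maximize $\eta_t\ip y{H^t}-D(y,y^t)$ over $Y$. If $V_t=0$, then $H^t=0$; we keep $y^{t+1}=y^t$ and ignore the iteration.

First-order optimality of $y^{t+1}$ gives
\[
\eta_t\ip{q-y^t}{H^t}\le D(q,y^t)-D(q,y^{t+1})+\big[\eta_t\ip{y^{t+1}-y^t}{H^t}-D(y^{t+1},y^t)\big].
\]
Fix $s$, and write $p=y^t_s$, $\xi=\sqrt{y^{t+1}_s}-\sqrt p$ and $\lambda=\eta_tH^t_s$. Then $\lambda\sqrt p\le\eta_tV_t\sigma=\sigma/\sqrt T\le\eps\le1/2$. So coordinate $s$ contributes to the bracket
\[
\lambda(2\xi\sqrt p+\xi^2)-\frac{\xi^2}{\sqrt p}\le2\lambda\xi\sqrt p-\frac{\xi^2}{2\sqrt p}\le2\lambda^2p^{3/2}\le2\sigma(\lambda p)^2 .
\]
The bracket is thus at most $2\sigma\eta_t^2V_t^2$. Divide by $\eta_t$ and sum over $t$. Since $\eta_t$ is nonincreasing,
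\[
\sum_t\ip{q-y^t}{H^t}\le\frac{2\sigma}{\eta_T}+2\sigma\sum_t\eta_tV_t^2\le4\sigma\sqrt T\,V_T\le4\eps TV_T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
For feasible $x$, let $\kappa=k-|x|$. If $\kappa=0$, then Branch$(x)$ returns $x$. Otherwise, it sets $v^0=x$ and $\omega_i=(1-\gamma/\kappa)^{\kappa-i}$. For $i=1,\dots,\kappa$, it sets $v^i=v^{i-1}+e_{s_i}$, where $s_i$ maximizes $\omega_i\nabla_sg(v^{i-1})+\ell_s$ subject to $v^{i-1}_s<b_s$. It returns the best of $v^\kappa$ and the results of Branch$(x+e_{s_i})$ for $i=1,\dots,\kappa$. Running Branch$(0)$ makes $O(k!)$ calls, each with $O(nk)$ queries.

Among the calls with $x\le o$, take one with $|x|$ largest. If $x=o$, we are done. Otherwise, by maximality, no coordinate $s$ chosen in this call has $x_s<o_s$. Hence $(o-v^{i-1})_+=o-x$ for all $i$. This vector has size $\kappa$, and every coordinate in its support is available at every step. Averaging over it and using Proposition~\ref{prop:key}(a), we get
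\[
\omega_i\nabla_{s_i}g(v^{i-1})+\ell_{s_i}\ge\tfrac1\kappa\big[\omega_i(\Lambda-\gamma g(v^{i-1}))+\ell(o-x)\big].
\]
Equivalently, $\omega_ig(v^i)-\omega_{i-1}g(v^{i-1})+\ell_{s_i}\ge\frac1\kappa[\omega_i\Lambda+\ell(o-x)]$. Summing over $i$ and adding $\ell(x)$ gives $f(v^\kappa)\ge\frac c\gamma\Lambda+\ell(o)$, where $c=1-(1-\gamma/\kappa)^\kappa\in[1-e^{-\gamma},\gamma]$. Apply Proposition~\ref{prop:key}(b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:medium}]
Let $m=\eps^{-2}$, $R=1/\eps$ and $k_1=\eps^{-2}mB_m$. Let $\nu=\lfloor\eps^2k/m\rfloor\ge B_m$.

Choose $x^0\le b$ of size $\lceil\eps k\rceil\le2\eps k$ maximizing $\ell$, and put $\lambda=\max\{\ell_s:x^0_s<b_s\}$. We need a bound $\eps k\lambda\le\OPT$, but a partly used coordinate of $x^0$ has $\ell$-value equal to the least in $x^0$, and an unused one has no more. So, if $x^0$ is filled in decreasing order of $\ell_s$, then $\eps k\lambda\le\ell(x^0)\le\OPT$. Partition the coordinates with $x^0_s<b_s$ into groups $C_1,\dots,C_m$ such that $\ell_s\in[(j-1)\lambda/m,j\lambda/m]$ on $C_j$. Put the other coordinates in $C_1$.

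Enumerate all vectors $(d_j)$ of positive multiples of $\nu$ with $R\sum_jd_j\le(1-2\eps)k$. There are at most $(2m/\eps)^m$ of them. For each, apply Lemma~\ref{lem:walk} $R$ times, obtaining $x^{r-1}\le u^r\le x^r$ from $v=x^{r-1}$. Start from $x=x^R\wedge b$, and add units in each group until $(x-x^0)(C_j)=Rd_j$ or $x=b$ on $C_j$. Every such $x$ is feasible, and we return the best. This takes $O_\eps(nk)$ queries.

Let $o'=(o-x^0)_+$ and $k_j=o'(C_j)$. Let $d_j$ be the least positive multiple of $\nu$ that is at least $(1-3\eps)\eps k_j$. This choice is enumerated, because $R\sum_jd_j\le(1-3\eps)k+Rm\nu\le(1-2\eps)k$. Put $g_r=g(x^r)$ and $h=(1-5\eps)\eps$. Since $o'\ge(o-u^r)_+$, Lemma~\ref{lem:walk} and Proposition~\ref{prop:key}(a) give
\[
g_r-g_{r-1}\ge h\ip{o'}{\nabla g(u^r)}\ge h(\Lambda-\gamma g_r).
\]
By Lemma~\ref{lem:weights}, $g(x)\ge g_R\ge(\rho-6\eps)\OPT-\ell(o)$. Moreover $(x-x^0)(C_j)\ge(1-3\eps)k_j$ for every $j$, so
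\[
\ell(x)\ge\ell(x^0)+(1-3\eps)\big(\ell(o')-k\lambda/m\big)\ge\ell(o)-4\eps\,\OPT .
\]
Adding the two bounds completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}
Fix $\eps\le1/10$ small in terms of $\eta$, and let $k$ be large. Put $L=\lceil(k/\gamma)\ln(1/\eps)\rceil\ge k$ and $\phi(u)=((1-\gamma/k)^u-\eps)_+$. The function $\phi$ is convex and nonincreasing, vanishes for $u\ge L$, and satisfies
\begin{equation}\label{eq:phi}
\tfrac\gamma k\phi(u)\le\phi(u)-\phi(u+1)\le\tfrac\gamma k .
\end{equation}
For a hidden set $O$ of size $k$ and a set $X$, let $z=(|X\cap O|-\lfloor\eps k\rfloor)_+$ and $u=|X|-z$. Define $f=(1-\alpha)f_1+\alpha f_2$, where
\[
f_1(X)=\frac{z+\gamma u+(1-\gamma)(u-L)_+}k,\qquad f_2(X)=\phi(0)-\phi(u)\Big(1-\frac zk\Big).
\]

\paragraph{The parameters of $f$.}
Adding an element raises exactly one of $u$ and $z$ by $1$. The marginal gains, all nonnegative, are as follows.
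\begin{center}
\begin{tabular}{c|cc}
 & $f_1$ & $f_2$\\\hline
$u$ rises & $\gamma/k$ if $u<L$, else $1/k$ & $(\phi(u)-\phi(u+1))(1-z/k)$\\
$z$ rises & $1/k$ & $\phi(u)/k$
\end{tabular}
\end{center}
As $X$ grows, a fixed element can only move from the first row to the second. If it does, then $z=0$ while it is in the first row.

The gains of $f_1$ are therefore nondecreasing in $X$ and lie in $[\gamma/k,1/k]$. The gains of $f_2$ are nonincreasing within each row, and by \eqref{eq:phi} they grow by a factor of at most $1/\gamma$ across a change of row. Hence $\gamma_d\ge\gamma$.

By \eqref{eq:phi}, each gain of $f_2$ is at most the corresponding gain $\delta^1_s$ of $f_1$. So for $X\subseteq X'$ and $s\notin X'$,
\[
\delta_s(X')\ge(1-\alpha)\delta^1_s(X')\ge(1-\alpha)\delta^1_s(X)\ge(1-\alpha)\delta_s(X).
\]
Hence $\alpha_f\le\alpha$.

\paragraph{Hiding $O$.}
Let $\bar f(|X|)$ be the value obtained by setting $z=0$ and $u=|X|$ in the formulas. Then $f(X)=\bar f(|X|)$ if $|X\cap O|\le\eps k$. The same holds if $|X|\ge L+k$, since then $u\ge L$.

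Take $n\ge4^{1/\eps}(L+k)$, which allows $k=\Theta(n)$, and choose $O$ uniformly at random. For a fixed $X$ with $|X|<L+k$,
\[
\Pr[\,|X\cap O|>\eps k\,]\le2^k\big((L+k)/n\big)^{\eps k}\le2^{-k}.
\]
Fix the random bits of an algorithm that makes at most $2^{k/2}$ queries, and run it on $\bar f$. With probability $1-o(1)$ over $O$, the functions $f$ and $\bar f$ agree on all its queries and on its output. In that case it behaves identically on $f$, and its output has value at most
\[
\bar f(k)\le(1-\alpha)\gamma+\alpha\big(1-(1-\gamma/k)^k\big)=\rho(\gamma,\alpha)+o(1).
\]
On the other hand, $\OPT\ge f(O)\ge1-2\eps$. So for some $O$, the expected ratio is at most $\rho(\gamma,\alpha)/(1-2\eps)+o(1)<\rho(\gamma,\alpha)+\eta$.\qed

\end{document}
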